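\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\wt#1{\widetilde{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\medbreak\noindent{\em Proof\/}.\enspace}
  {\hfill$\Box$\par\medbreak}

\begin{document}

\title{\bf The four families of sextics with ten triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stevens' classification of sextic surfaces with ten ordinary triple points is
proved by hand.
\end{abstract}

Endra\ss, Persson and Stevens \cite{EPS} showed that ten is the largest number
of ordinary triple points on a sextic in $\PP^3(\CC)$, and they classified the
sextics with fewer. The remaining case was settled by Stevens \cite{St}. He
starts from the families with nine triple points and imposes a tenth. The
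resulting equations are solved by computer algebra, partly in finite
characteristic. I know of no other proof.

The proof given here needs neither the classification for nine points nor a
computer. A {\sl $(-1)$-conic} is a conic through five triple points. Its plane
cuts it out three times, and this yields congruences modulo $3$. They suffice
to bring every sextic with ten triple points, by at most two Cremona
transformations, to one with five such planes. The five plane sections
determine the equation up to a linear form, and what remains is linear algebra.
It leads to a single cubic threefold, which parametrises all four families.

Several ingredients are known. The position of the triple points in a plane,
the study of $(-1)$-curves and the equation $K_1K_2K_3=Q^3$ come from
\cite{EPS}; I reprove what is needed. That the families are related by Cremona
transformations was found in \cite{St}, from computed examples and after the
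classification. The tetrahedra $T_2$ and $T_3$ below occur there. Recording
divisible classes in a code is the method of Beauville \cite{Be} for nodes, and
of Barth and Rams \cite{BR} for cusps.

Let $\Sigma_k$ be the set of sextics which have ten ordinary triple points, no
other singularities, and exactly $k$ $(-1)$-conics.

\medbreak\noindent{\bf Theorem} (Stevens). {\em The set $\Sigma_k$ is non-empty
if and only if $2\le k\le5$. In these four cases it is irreducible of dimension
$15+3$, and its members depend on three moduli. The four families are related
by Cremona transformations.}


\section{Planes and cones}

We work with a slightly larger class of surfaces. A sextic $X=\{F=0\}$ with ten
triple points $P_1,\dots,P_{10}$ is {\sl admissible} if its blow-up $\wt X$ in
these points is smooth and the exceptional plane cubics $E_i$ are reduced and
irreducible. The triple point $P_i$ is ordinary if $E_i$ is smooth. Let $X$ be
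admissible and let $H$ be the class of a plane. Then
$$
H^2=6,\quad E_i^2=-3,\quad K_{\wt X}=2H-\textstyle\sum E_i,\quad
\chi({\cal O}_{\wt X})=1\;.
$$

The partial derivatives of $F$ are quintics, singular in the $P_i$, with no
common curve. So no line contains three triple points and no conic contains
six. If a plane contains five, then by B\'ezout it cuts $X$ in $3C$, where $C$
is the smooth conic through them. In particular it contains no sixth. We call
such a plane {\sl special}, and write $k$ for the number of special planes.
On $\wt X$ we have $3C\sim H-\sum_{P_i\in C}E_i$, so $C$ is a $(-1)$-curve.

A {\sl word} is an integer vector $m=(m_0;m_1,\dots,m_{10})$ such that
$m_0H-\sum m_iE_i$ is divisible by $3$ in $\mathop{\rm Pic}\wt X$. The product
of two such classes is divisible by $9$, so any two words satisfy
\begin{equation}\label{orth}
\sum_{i=1}^{10} m_im_i'\equiv 2m_0m_0' \pmod 3\;.
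\end{equation}
The degree and the multiplicities of a special plane form a word. By a
{\sl cone} $[v;w,w']$ we mean an irreducible quadric whose degree and
multiplicities form a word, and which is singular in the triple point $v$,
misses the triple points $w$, $w'$ and contains the other seven. From
(\ref{orth}) we read off three rules.
\begin{itemize}
\item[(a)] Two special planes share exactly two triple points. Hence their
conics are disjoint on $\wt X$.
\item[(b)] Given a cone $[v;w,w']$, a special plane through $v$ contains both
$w$ and $w'$, and any other special plane contains exactly one of them.
\item[(c)] Two cones with the same vertex miss the same two points.
\end{itemize}

\begin{lemma}\label{small}
We have $k\le5$. Every $(-1)$-curve other than the $k$ conics has degree at
least $4$.
\end{lemma}

\begin{proof}
Take six special planes, and let $\nu_i$ of them pass through $P_i$. Then
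$\sum\nu_i=30$ and, by (a), $\sum\nu_i(\nu_i-1)=60$. So $\sum(\nu_i-3)^2=0$, and
the six conics satisfy $3\sum C_j\sim 3K_{\wt X}$. Blowing them down gives a
surface with $3K\sim0$ and $\chi=1$. By the classification of surfaces it is an
Enriques surface, but there $K$ has order $2$.

On a $(-1)$-curve of degree $e$ the multiplicities in the $P_i$ add up to
$2e+1$. This excludes lines, plane cubics and all other conics. A twisted cubic
has normal bundle ${\cal O}(5)^2$. After blowing up seven of its points this
becomes ${\cal O}(-2)^2$, which does not contain ${\cal O}(-1)$.
\end{proof}

\begin{lemma}\label{cones}
No quadric contains all ten triple points. If a triple point $P$ lies in every
special plane, then there are three cones
$$
[v_1;v_3,P],\qquad [v_2;v_1,P],\qquad [v_3;v_2,P]\;.
$$
\end{lemma}

\begin{proof}
Let $Q$ be a quadric through at least nine triple points. Let $B$ be the
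exceptional curve over the point it misses, or $B=0$ if there is none.
Subtracting the other $E_i$ once from the divisor of $Q$ gives an effective
divisor $Z\sim K_{\wt X}+B$ of degree $12$, disjoint from $B$. A curve which
meets $Z$ negatively is a component of $Z$, and is therefore a $(-1)$-curve. We
blow down such curves until the image $Z'$ of $Z$ is nef. If this map $\sigma$
takes $n$ steps, then
$$
Z=\sigma^*Z'+C_1+\dots+C_n,\qquad n=Z'^2-Z^2\ge -Z^2,
$$
where the $C_j$ are the total transforms of the contracted curves. Each $C_j$
contains a $(-1)$-curve. All its components are smooth rational curves, so they
differ from the $E_i$ and have positive degree.

If $B=0$, then $n\ge6$, and $C_1,\dots,C_6$ must be $(-1)$-conics. This
contradicts Lemma~\ref{small}.

Now let $Q$ pass through the nine points other than $P$. It is irreducible, as
no five of them are coplanar. Here $n\geq3$. Every $(-1)$-conic meets $B$, so
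$\deg C_j\ge4$. Hence $n=3$ and the $C_j$ are disjoint $(-1)$-curves of degree
$4$. The nef divisor $\sigma^*Z'$ is supported on the $E_i$, so it is zero. Thus
$Z=C_1+C_2+C_3$. In particular $Q$ is smooth in the nine points.

Each $C_j$ is cut out on $Q$ by a quadric. On a singular quadric this holds for
every quartic curve. On a smooth one we must exclude that $C_1$, say, has type
$(1,3)$. It would then be smooth and pass through all nine points, so that
$C_1\cdot C_2=9$ on $Q$. But $(1,3)\cdot(s,4-s)$ is even.

So the rational space curve $C_j$ has arithmetic genus $1$. It has one double
point $v_j$, which is among the nine points. It passes simply through seven
others and misses the last one. In each of the nine points the multiplicities
of the three curves add up to $Z\cdot E_i=3$. Hence the $v_j$ are distinct and,
after renumbering, $C_j$ misses $v_{j-1}$ (indices modulo $3$). Let $K_j$ be the
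quadric through $C_j$ which is singular in $v_j$.

After scaling, $F=K_1K_2K_3+QG$ with $G$ a quartic which is singular in the nine
points. It defines a member of $|2Z|=\{2Z\}$, so $G/Q^2$ is constant on $X$.
Thus $K_1K_2K_3$ is a non-zero multiple of $Q^3$ on $X$. It follows that $K_j$
misses $P$ and cuts out $3C_j$, so it gives a word.
\end{proof}

We call the special planes $L_a,L_b,\dots$, and {\sl label} each triple point by
the special planes through it. For instance, $ab$ and $ab'$ denote points which
lie in $L_a$, $L_b$ and no other special plane, while $o$ lies in none.

\begin{proposition}\label{labels}
We have $2\le k\le5$, and the triple points are as follows.
\begin{center}
\begin{tabular}{|c|l|}\hline
$k=2$ & $o,\ o',\ a,\ a',\ a'',\ b,\ b',\ b'',\ ab,\ ab'$\\\hline
$k=3$ & $o,\ a,\ b,\ c,\ ab,\ ab',\ ac,\ ac',\ bc,\ bc'$\\\hline
$k=4$ & $a,\ b,\ ac,\ ad,\ bc,\ bd,\ cd,\ cd',\ abc,\ abd$\\\hline
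$k=5$ & $p_n\in L_n\cap L_{n+2}\cap L_{n+3}$ and $q_n\in L_{n+2}\cap L_{n+3}$,
        for $n\in\ZZ/5$\\\hline
\end{tabular}
\end{center}
For $k=2$ the characteristic vectors of $\{a,a',a''\}$ and $\{b,b',b''\}$, with
$m_0=0$, are words.
\end{proposition}

\begin{proof}
For $P$ as in Lemma \ref{cones} put $V_P=\{v_1,v_2,v_3\}$. Subtracting two of
the cones shows that the characteristic vector of $V_P$ is a word. By
(\ref{orth}) the three points of $V_P$ have the same label, and two such triples
are equal or disjoint. By (c), different points $P$ have different triples. So
at most three points lie in all special planes, whence $k\ge2$. The claims for
$k=2$ follow.

Let $k=3$. If the planes had a triple point in common, then by (a) there would
be just one, and no three points would have the same label. So there is none,
and (a) gives the list.

Let $\nu$ denote the number of special planes through a triple point. Then
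$\sum\nu=5k$ and $\sum\nu(\nu-1)=2k(k-1)$. The sum of $\nu-2$ over the points of
one special plane is $2k-7$.

For $k=4$ we get $\sum(\nu-2)=0$ and $\sum(\nu-2)^2=4$. So two points have
$\nu=3$, two have $\nu=1$, and each plane contains one more of the former than
of the latter. These points are therefore $abc$, $abd$, $a$, $b$, and (a) gives
the others.

For $k=5$ we get $\sum(\nu-2)(\nu-3)=0$. So five points have $\nu=3$, three of
them in each plane, and five have $\nu=2$. Any two planes share one of the
former. Hence the labels of the latter form a simple graph with five vertices of
valency two, that is, a pentagon. We number the planes along it. The planes
$L_{n-1}$ and $L_{n+1}$ share two points with $\nu=3$, so one such point lies in
neither. This is $p_n$.
\end{proof}


\section{Cremona transformations}

A set $T$ of four triple points is {\sl good} if the plane through any three of
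them cuts $X$ in a reduced irreducible curve. This is an open condition. Such a
plane sextic has no fourth triple point, by the genus formula. So $T$ spans a
tetrahedron whose faces contain no other triple point. We take it as coordinate
tetrahedron, and let $X^T$ be the image of $X$ under the reciprocal
transformation $(x_i)\mapsto(1/x_i)$. Corresponding triple points of $X$ and
$X^T$ keep their names.

\begin{lemma}\label{cremona}
If $T$ is good, then $X^T$ is an admissible sextic with the same blow-up as $X$.
The set $T$ is good for $X^T$, and the six triple points outside $T$ are
unchanged. The words of $X^T$ arise from those of $X$ by adding
$2m_0-\sum_{i\in T}m_i$ to $m_0$ and to the $m_i$ with $i\in T$.
\end{lemma}

\begin{proof}
Once the vertices are blown up, the transformation is an isomorphism outside the
strict transforms of the six edges. It interchanges the faces with the
exceptional planes, and acts on divisor classes by the stated rule. The surface
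$\wt X$ contains no edge and has intersection number $6-3-3=0$ with each, so it
misses them. The section of $X$ by a face has an equation $f(yz,zx,xy)$, where
$f$ is an irreducible cubic form, and $f$ is the new tangent cone. In the same
way the old tangent cones give the new face sections.
\end{proof}

A special plane $L$ with two points in $T$ therefore stays special. If it has
one point $v$ in $T$, it becomes the cone $[v;w,w']$, where $w$ and $w'$ are the
points outside $L\cup T$. Conversely, a cone which contains $T$ and has its
vertex in $T$ becomes a special plane. If $L$ has no point in $T$, it becomes a
cubic with nodes in $T$, passing through the five points of $L$.

For $k=5$ the words of the five planes are independent modulo $3$, as one sees
by comparing their entries at $p_n$ and $q_n$. They span a maximal isotropic
subspace of ${\mathbb F}_3^{11}$ for the form in (\ref{orth}), so they generate
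all words modulo $3$. Hence every word has $m_1+\dots+m_{10}\equiv 2m_0$. This
fails for the cones and the cubics above, and we get one more rule.
\begin{itemize}
\item[(d)] If $k=5$, then $X$ has no cones, and the special planes of $X^T$ are
those of $X$ with two points in $T$.
\end{itemize}

We need a test for goodness. If a section $f(yz,zx,xy)$ is not reduced and
irreducible, then it contains a line through two of the three points or a smooth
conic through all three. Let $J$ be the set of all triple points on such a curve,
and let $e$ be its degree. Either $J$ spans a special plane, or we call $J$
{\sl bad}. Every word satisfies
\begin{equation}\label{bad}
\sum_{i\in J}m_i\equiv e\,m_0\pmod 3\;.
\end{equation}
So a bad pair has exactly one point in each special plane, and a bad triple or
quadruple has exactly two. The set $T$ is good if it contains no bad pair and no
three of its points lie in a bad set or in a special plane. The last condition
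will always be clear from the labels.

\subsection{Three planes}\label{three}

The set $S=\{o,a,b,c\}$ is good, by the labels. On $X^S$ the three planes become
the cones $[a;bc,bc']$, $[b;ac,ac']$ and $[c;ab,ab']$. By (b), a special plane of
$X^S$ through $j$ of the points $a$, $b$, $c$ contains $3+j$ points outside $S$.
So $j=1$. If the plane passes through $a$, its other points are $bc$, $bc'$, one
point labelled $ab$ and one labelled $ac$. By (a) there is at most one such
plane, and likewise for $b$ and $c$.

At least two of these three planes exist, by Proposition \ref{labels}. Suppose
that only those through $a$ and $b$ do. The three points which lie only in the
first have labels $a$, $ab$, $bc$, and they give a word. Together with the cone
$[c;ab,ab']$ this violates (\ref{orth}). So all three planes exist. Transforming
back, we find on $X$ a cone $K_a$ with vertex $a$, which misses one point
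labelled $ab$ and one labelled $ac$. Similarly there are cones $K_b$ and $K_c$.

Take $T=\{a,c,ab,bc\}$ with $ab\in K_a$ and $bc\in K_c$. A bad pair in $T$ is
$\{a,bc\}$ or $\{c,ab\}$. A bad set with three points in $T$ has the same four
labels as $T$. In each case the set lies on $K_a$ or $K_c$ and contains the
vertex, which violates (\ref{bad}). So $T$ is good. The three planes stay
special, and $K_a$ and $K_c$ become two more. Thus {\em $X^T$ has five special
planes, and $T$ consists of four of its points $q_n$.} By permuting $a$, $b$,
$c$ we can make $T$ avoid any given triple point.

\subsection{Four planes}\label{four}

The set $S=\{a,b,ad,bd\}$ is good, because $L_c$ misses it. On $X^S$ the planes
$L_a$, $L_b$, $L_d$ stay special and share the point $abd$. By Proposition
\ref{labels} there is a fourth special plane $L$. It does not come from a plane,
so it has at most one point in $S$.

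We apply (\ref{orth}) to $L$ and the cubic coming from $L_c$. This shows that $L$
contains one point $v$ of $S$, and all points of $L_c$ except one, say $w$. By
(a), the points $v$ and $w$ lie in the same planes among $L_a$, $L_b$, $L_d$. So
$(v,w)$ is $(a,ac)$ or $(b,bc)$, and $X$ has a cone $[a;ac,abd]$ or $[b;bc,abd]$.

A {\sl marking} of $X$ is a naming of its planes and points as in Proposition
\ref{labels}, such that there is a cone
$$
K_a=[a;ac,abd]\;.
$$
We have shown that markings exist. The same argument with $c$ and $d$
interchanged gives a cone $[a;ad,abc]$ or $[b;bd,abc]$, and (c) excludes the
first. So the interchange $a\leftrightarrow b$, $c\leftrightarrow d$,
$cd\leftrightarrow cd'$ produces a second marking, the {\sl opposite} one.

Take $T=\{a,bd,cd,abc\}$. By the labels it contains no bad pair, and a bad set
with three points in $T$ has the same four labels as $T$. Such a set violates
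(\ref{bad}) for $K_a$. So $T$ is good. The four planes stay special, and $K_a$
becomes a fifth plane $L_0$. With $(L_1,L_2,L_3,L_4)=(L_b,L_d,L_c,L_a)$ we find
that {\em $X^T$ has five special planes, and $T$ is its set}
$$
T_4=\{p_1,q_0,q_2,q_4\}\;.
$$
The sets $T$ of two opposite markings are disjoint, so again we can avoid any
given triple point.

\subsection{Two planes}\label{two}

Let $P$ and $P'$ be the points in both planes, with triples
$V_P=\{v_1,v_2,v_3\}\subset L_a$ and $V_{P'}=\{v_1',v_2',v_3'\}\subset L_b$
numbered as in Lemma \ref{cones}. By (\ref{bad}) no bad set meets these triples.
So $T=\{v_1,v_2,v_1',v_2'\}$ is good. By cyclic renumbering we can make it avoid
any given triple point.

On $X^T$ the cones with vertices $v_1$ and $v_1'$ become special planes $L_c$ and
$L_d$, while $[v_2;v_1,P]$ stays a cone. By (d) there is no fifth plane. Thus
{\em $X^T$ is a marked surface with four special planes, and $T$ is its set}
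$$
T_2=\{a,b,ac,bd\}\;.
$$

Conversely, $T_2$ is good on every marked surface with four planes: the labels
leave only the pair $\{ac,bd\}$ to be checked, and it violates (\ref{bad}) for
$K_a$. The transform has the special planes $L_a$, $L_b$ and the cones
$[a;ac,abd]$ and $[ac;ad,abd]$. Their difference shows that $\{a,ac,ad\}$ gives a
word, and in the same way so does $\{b,bc,bd\}$. By (\ref{orth}) and (a), a third
special plane would miss these six points, which is impossible. So the transform
has exactly two special planes.


\section{The four families}

\subsection{Five planes}

Let $X$ have five special planes, numbered as in Proposition \ref{labels}. By the
labels, no four of them meet. So they have equations $x_n=0$ with
$x_0+\dots+x_4=0$, unique up to a common factor. There are non-zero numbers
$t_n$, $n\in\ZZ$, again unique up to a common factor, such that $q_n$ is the
point
$$
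(x_{n-1}:x_n:x_{n+1})=(-t_{n+3}:t_{n+3}-t_{n+2}:t_{n+2})\;.
$$
They satisfy $t_{n+5}=\zeta t_n$ for some constant $\zeta$. Reversing the
numbering of the planes replaces $\zeta$ by $\zeta^{-1}$. We put
$$
z_n=t_nx_{n+2}x_{n+3},\qquad g_n=z_{n-1}+z_n+z_{n+1}\qquad(n\in\ZZ)\;.
$$
In the points $p_n$ all $z_j$ vanish. In $q_n$ the forms $z_{n-1}$, $z_n$,
$z_{n+1}$ and $z_{n+2}+z_{n+3}$ vanish. So $g_n$ defines the conic in $L_n$.

On the line $L_n\cap L_{n+1}$ we have $g_n=g_{n+1}$. After scaling $F$ we
therefore have $F=g_n^3$ on $L_n$ for all $n\in\ZZ$, and this forces
$\zeta^3=1$. For $\zeta=1$ the quadric $z_0+\dots+z_4$ would contain all ten
points. So $\zeta$ is a primitive third root of unity.

The sum in the following formula also restricts to $g_n^3$ on $L_n$, because
$z_{n\pm2}$ and $z_{n\pm3}$ vanish there. Hence
\begin{equation}\label{F}
F=\sum_{n=0}^4\bigl(g_n^3-(z_n+z_{n+1})^3\bigr)+3\,\ell\,x_0x_1x_2x_3x_4
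\end{equation}
for a linear form $\ell$. Every such sextic has triple points in the $p_n$. To
study it in $q_0$ we put $u=z_1+z_2+z_3+z_4$ and expand:
\begin{equation}\label{G}
\begin{aligned}
F&=u^3+z_0^3+3x_2x_3G\;,\\
G&\equiv t_0(z_2^2+\zeta z_3^2)+x_1x_4(x_0\ell-2t_1t_4u)\quad\bmod (x_2,x_3)\;.
\end{aligned}
\end{equation}
So $q_0$ is a triple point if and only if $G(q_0)=0$. In $q_0$ we have
$z_2^2=z_3^2=-t_2t_3x_0^2x_1x_4$. The five conditions are therefore
\begin{equation}\label{cond}
\ell=(1+\zeta)\,t_nt_{n+2}t_{n+3}\,x_n\quad\mbox{in the point $q_n$}\;.
\end{equation}

Write $\ell=(1+\zeta)\sum\ell_nx_n$ and $\ell_{n+1}-\ell_n=t_{n+3}e_n$, so that
$e_{n+5}=\zeta^2e_n$. With $s_n=t_nt_{n+2}$ the conditions become
$$
e_{n-1}+e_n=t_nt_{n+3}-t_nt_{n+2}=s_{n+8}-s_n\;.
$$
They have the solution $e_n=\sum_{j=1}^8(-1)^js_{n+j}$, which is unique as
$\zeta^2\ne-1$. It comes from a form $\ell$, necessarily unique, if and only if
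$$
\Delta_\zeta:=\sum_{n=0}^4t_{n+3}e_n=0\;.
$$

\begin{proposition}\label{five}
The admissible sextics with five numbered special planes correspond bijectively,
up to projective equivalence, to the points of an open subset $M$ of the
disjoint union of the two cubic threefolds $\{\Delta_\zeta=0\}\subset\PP^4$. Both
threefolds are irreducible.
\end{proposition}

\begin{proof}
The conditions $t_n\ne0$, $t_n\neq t_{n+1}$ and admissibility are open, so only
irreducibility remains. The shift $t_n\mapsto t_{n+1}$ has order $5$ on $\PP^4$
and preserves $\Delta_\zeta$. As there are at most three linear factors, it
preserves each of them. Such a factor has the form $\sum_{n=0}^4\lambda^nt_n$
with $\lambda^5\zeta=1$. For $t_3=t_4=0$ we find
$$
\Delta_\zeta=(\zeta^2-1)\,t_0t_2\,(t_0-t_1+t_2)\;.
$$
This forces $\lambda=-1$ and $\zeta=-1$, which is absurd.
\end{proof}

\subsection{An example}

We have to know that $M$ is not empty. Let $\theta$ be a primitive fifteenth root
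of unity, and take $t_n=\theta^n$, so that $\zeta=\theta^5$. Then (\ref{cond}) is
solved by
$$
\ell=\gamma\sum_{n=0}^4\theta^{3n}x_n,\qquad
\gamma=\frac{\theta^2(1-\theta)}{(1+\theta^2)(\theta^3-1)}\;.
$$
In $\ZZ[\theta]$ the numbers $1-\theta$ and $1+\theta^2$ are units, while
$\theta^3-1$ is a non-unit dividing $5$. So $5\gamma$ is integral and $\gamma$ is
not. The shift $x_n\mapsto x_{n+1}$ multiplies the polynomial (\ref{F}) by
$\theta^{-3}$.

\begin{lemma}\label{example}
This sextic has ten ordinary triple points and no other singularities.
\end{lemma}

\begin{proof}
Write $F=g_n^3+x_nG_n$. On the conic in $L_n$ the quintic $G_n$ either vanishes
identically, or has just five double zeros. In the first case the five tangent
cones are singular in the direction of the conic. In the second case they are
smooth in that direction, and $X$ is smooth in the other points of $L_n$. By
symmetry the same case occurs for all $n$.

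In $p_0$ we use the local coordinates $z_1$, $z_2+z_3$, $z_4$. The exceptional
cubic meets the three coordinate lines only in the directions of the conics.
These are $(1:-1:0)$, $(0:1:-1)$ and $(1:0:-\zeta)$, which are not collinear. A
cubic singular in all three would be a triangle, and would meet the lines in
further points. So the second case occurs. The cubic is then irreducible with
three non-collinear flexes, and hence smooth.

In $q_0$ the tangent cone is $u^3+3x_2x_3(\alpha x_2+\beta x_3+\delta u)$, by
(\ref{G}). It has no singular point with $x_2x_3=0$, and any other singular point
gives $\delta^3=-9\alpha\beta$. On the line $x_2=x_3=0$, with $x_1=1$ and
$x_4=-y$, formula (\ref{G}) reads
$$
\frac Gu=\theta^2(y-1)(\zeta\theta-y)
   +\Bigl(2\zeta+\frac{1+\theta^{-3}}{1+\theta^2}\Bigr)y\;.
$$
Putting $y=\theta$ we get $\delta=(1-\zeta)\,\theta^4(\theta-1)/(1+\theta^2)$. The
coefficients of $G$, and hence $\alpha$ and $\beta$, lie in $\ZZ[\theta,\frac15]$.
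In this ring $9$ does not divide $(1-\zeta)^3$. So all ten triple points are
ordinary. A singular curve would meet $L_0$, so all singularities are isolated.

The fixed points of the shift are $x_n=\xi^n$ with $\xi^5=1$, $\xi\neq1$. In such
a point the partial derivatives of (\ref{F}) satisfy
$\partial_{n+1}F=\theta^3\partial_nF$. In a singular point of $X$ they are all
equal, so they would vanish. But $\partial_0F$ differs from $3\gamma$ or
$18\gamma$ by an algebraic integer, and so it is not zero.

Any further singular point thus has an orbit of length five. The surface meets
two general polar quintics in $150$ points, and each triple point absorbs at
least $12$. So the five points have Tjurina number at most $6$. A hypersurface
singularity with Tjurina number less than $8$ is simple, so they are rational
double points.

The minimal resolution therefore has $K^2=-6$ and $\chi=1$. It has $p_g=0$: a
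quadric through the ten points restricts to $\mu g_n$ on $L_n$, with the same
$\mu$ for all $n\in\ZZ$, so $\mu=0$. Hence $b_2=16$. The classes $H$ and $E_i$ leave
room for only five more exceptional curves, so the five points are nodes. We
obtain a sublattice of finite index in a unimodular lattice, with discriminant
$\pm6\cdot3^{10}\cdot2^5$. This is impossible, as $2^63^{11}$ is not a square.
\end{proof}

Both values of $\zeta$ occur here. So $M$ has two components, each of dimension
three, and the surfaces with a non-ordinary triple point form a closed subset
$N\subset M$ of dimension at most two.

\subsection{Proof of the Theorem}

By Proposition \ref{labels} only $2\le k\le 5$ can occur. Fix one component $M^+$
of $M$. We first show that, for each of these $k$, a dense open subset of $M^+$
parametrises admissible sextics with $k$ special planes, and that all such
sextics occur, up to projective equivalence.

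\medbreak\noindent{\em Five planes\/}.\enspace
Reversing the numbering interchanges the two components of $M$. So every surface
occurs in $M^+$.

\medbreak\noindent{\em Three planes\/}.\enspace
On a surface with five planes the labels allow no bad pair, and any other bad set
consists of two points $p_n$ and two points $q_n$. So $T_3=\{q_1,q_2,q_3,q_4\}$ is
always good, and by (d) the transform has three special planes. By Section
\ref{three} every surface with three planes arises in this way. Reversing the
numbering preserves $T_3$, so it arises from $M^+$.

\medbreak\noindent{\em Four planes\/}.\enspace
The only possible bad set with three points in $T_4$ is $\{p_0,p_1,q_2,q_4\}$.
These points are coplanar only if $t_4t_6-t_4t_7+t_5t_7=0$, and this quadric
contains no irreducible cubic threefold. So $T_4$ is good on a dense open subset
$M_4$ of $M$. By (d) and Section \ref{four}, the points of $M_4$ correspond to the
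marked surfaces with four planes. We claim that opposite markings lie in
different components.

On each of the four planes choose a quadratic form whose cube is $F$. On the
common line of two planes these forms differ by a third root of unity. The points
$L_a\cap L_c\cap L_d$ and $L_b\cap L_c\cap L_d$ do not lie on $X$. So the forms can
be chosen to agree on the five lines other than $L_a\cap L_b$, and this choice is
unique up to a common factor. Let $\eta$ be the ratio, on $L_a\cap L_b$, of the
form on $L_a$ to the form on $L_b$.

If $\eta=1$, the forms on the four faces of the tetrahedron are restrictions of
one quadric, contrary to Lemma \ref{cones}. So $\eta$ is a primitive third root of
unity. It varies continuously, so it is constant on each of the two components of
$M_4$. The opposite marking replaces $\eta$ by $\eta^{-1}$, which proves the claim.
Thus every surface with four planes arises from $M_4\cap M^+$.

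\medbreak\noindent{\em Two planes\/}.\enspace
By Section \ref{two} these surfaces are exactly the transforms, with respect to
$T_2$, of the marked surfaces with four planes. Opposite markings have the same
set $T_2$. So they too all arise from $M_4\cap M^+$.

\medbreak
In each case a surface occurs for only finitely many parameter values, because
its triple points can be named in only finitely many ways. Suppose that it has a
non-ordinary triple point. In Section 2 we saw that the tetrahedra leading to five
planes can be chosen to avoid this point. So the surface is obtained from a point
of $N$ by at most two reciprocal transformations, and such surfaces depend on at
most two moduli. Hence all triple points are ordinary on a dense open subset $U_k$
of $M^+$.

The set $\Sigma_k$ is therefore the image of the irreducible variety
$\mathrm{PGL}_4\times U_k$. The fibres are finite, since a projective
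transformation which fixes the ten points fixes two planes pointwise and is the
identity. So $\Sigma_k$ is irreducible of dimension $15+3$. A point of
$U_2\cap\dots\cap U_5$ gives one surface in each family, and these four surfaces
are related by Cremona transformations. \hfill$\Box$


\end{document}
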